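\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Alb}{\operatorname{Alb}}

\begin{document}

\title{The Bieri--Neumann--Strebel invariant of K\"ahler groups
and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $G$ be a finitely generated group. A non-zero class
$w\in H^1(G,\R)=\operatorname{Hom}(G,\R)$ is \emph{exceptional} if the
vertices $g$ with $w(g)\geqslant 0$ span a disconnected subgraph of the Cayley
graph of $G$. We write $E^1(G)$ for the set of these classes. The other
non-zero classes, taken up to a positive factor, form the invariant of Bieri,
Neumann and Strebel [BNS].

This note gives a short proof of Delzant's description of $E^1(G)$ for
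K\"ahler groups.

\subsection{Theorem [D].}\label{main}
\emph{Let $G$ be the fundamental group of a compact connected K\"ahler
manifold $X$. A non-zero class $w\in H^1(G,\R)$ is exceptional if and only if
$w=[\re f^*\eta]$, where $f:X\to S$ is a holomorphic map with connected fibres
onto a hyperbolic Riemann orbi-surface of genus $g\geqslant 1$, and $\eta$ is
a holomorphic $1$-form on $S$.}

\medskip
Here an orbi-surface is a compact Riemann surface with finitely many marked
points $p_i$, of orders $m_i\geqslant2$. It is hyperbolic when
$2-2g-\sum(1-1/m_i)<0$, and it is then the quotient $\D/\Gamma$ of the unit
disc by a cocompact Fuchsian group. A holomorphic map $f$ onto the
orbi-surface is required to have each divisor $f^*p_i$ divisible by $m_i$.
Equivalently, it lifts to an equivariant holomorphic map from the universal
cover $\tX$ to $\D$.

The complete proofs that I know rest on Simpson's Lefschetz theorem for
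holomorphic $1$-forms [S]. See [D] and [P, Theorem 11.20], and [R], [L] for
quasi-projective varieties. To prove Simpson's theorem one surrounds each
component of the zero set of the form by a manifold with corners, establishes
a fibration of Milnor type there, and passes from local to global by means of
vector fields adapted to the boundaries. Zhou [Z], followed by Liu [L],
replaces Simpson's global patching by a flow which pushes paths, but keeps the
local construction.

We need neither these neighbourhoods, nor Milnor fibrations, nor a flow. Write
$w=[\re\omega]$ with $\omega$ holomorphic, and let $h$ be a primitive of
$\re\omega$ on $\tX$. Simpson's theorem is replaced by two observations.
\begin{itemize}
\item If some set $\{h>t\}$ is disconnected, then some set $\{h>c\}$ has two
components whose closures meet (\ref{pass}). This is a compactness argument.
\item The closure of a component of $\{h>c\}$ contains every leaf of $\omega$
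in $\{h=c\}$ that it meets (\ref{leaf}). This is the maximum principle on a
disc.
\end{itemize}
Two components can touch only at zeros of $\omega$. So $\omega$ vanishes along
an entire leaf, and that leaf gives a fibre of the map we want.

The plan of finding such a leaf by minimax is Delzant's: it is the second
argument in the 2006 preprint of [D]. That sketch, which uses the Milnor
fibration, takes for granted that the minimax is attained, and it passes from
the germ at one point to the whole leaf (see \ref{example}). The two
observations above deal with exactly these points, and their proofs are the
contribution of this note. The remaining steps are versions of known
arguments. They are proved in full, and credited where they occur. In
paragraph 3 we recover Simpson's theorem on real level sets as a corollary.

\section{Proof of Theorem \ref{main}.}

Besides the Albanese map, Remmert's proper mapping theorem and Stein
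factorization, we use two textbook facts of local analytic geometry (see
[GR]).
\begin{itemize}
\item[(A)] If $x$ is isolated in its fibre under a holomorphic map $\Phi$ from
an open subset of $\C^n$ to $\C^n$, then $\Phi$ restricts to a proper open map
with finite fibres from an open neighbourhood of $x$ onto a ball centred at
$\Phi(x)$, for which $x$ is the only preimage of the centre.
\item[(B)] An analytic set $L$ is locally path connected. Its irreducible
components form a locally finite family, and they are the closures of the
connected components of its smooth locus $L^\circ$. Each point of an
irreducible component $D$ is the centre of a holomorphic disc in $D$, as small
as we wish, whose boundary lies in $L^\circ$. (Take a curve in $D$ through the
point and not contained in the singular locus of $L$, and parametrize a
branch. If $D$ is a point, take the constant disc.)
\end{itemize}

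Fix $w\neq0$. By Hodge theory, $w=[\re\omega]$ for a closed holomorphic
$1$-form $\omega$. Let $\pi:\tX\to X$ be the universal cover, with the lifted
metric, and put
\[
\pi^*\omega=dF,\qquad h=\re F,\qquad \tX_t=\{h>t\}.
\]
A \emph{leaf} is a connected component of a fibre of $F$, with its reduced
structure. Since $h(gx)=h(x)+w(g)$, an element $g\in G$ carries the components
of $\tX_t$ to those of $\tX_{t+w(g)}$. Since $X$ is compact, every sequence in
$\tX$ has a subsequence which converges after its terms are translated by
suitable elements of $G$.

\subsection{Lemma.}\label{local}
\emph{For every $x\in\tX$ there are a neighbourhood $W$ of $x$, a number
$b>h(x)$ and a finite set $P\subset h^{-1}(b)$ such that:}

(a) \emph{for $t<b$, every component of $\tX_t$ which meets $W$ meets $P$;}

(b) \emph{every component of $\tX_{h(x)}$ which meets $P$ has $x$ in its
closure.}

\medskip
\emph{Proof.} Choose coordinates centred at $x$ such that $F$ is not constant
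on the $z_n$-axis. Applying (A) to $\Phi=(z_1,\dots,z_{n-1},F)$, we get a
proper open map $\Phi:W\to Q$ onto a ball. The set $W\cap\tX_t$ is the
preimage of the convex set $Q_t=\{\zeta\in Q:\re\zeta_n>t\}$. Each of its
components has open and closed image in $Q_t$, and so maps \emph{onto} $Q_t$.

Pick $\zeta\in Q_{h(x)}$, and set $b=\re\zeta_n$ and $P=\Phi^{-1}(\zeta)$.
Then (a) holds because $\zeta\in Q_t$ for $t<b$. A component as in (b)
contains points $x_k\in W$ with $\Phi(x_k)\to\Phi(x)$, and $x_k\to x$ by
properness. $\Box$

\medskip
The next statement is the usual translation of the definition of $E^1(G)$;
compare [BNS, Theorem G].

\subsection{Lemma.}\label{dictionary}
\emph{The class $w$ is exceptional if and only if some $\tX_t$ is
disconnected.}

\medskip
\emph{Proof.} First, $h$ is unbounded on each component $U$ of $\tX_t$.
Otherwise take $x_k\in U$ with $h(x_k)\to\sup_Uh$, and $g_k\in G$ such that
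$g_kx_k$ converges to a point $x$. Then $\sup_{g_kU}h\to h(x)$, whereas
\ref{local}(a) gives $\sup_{g_kU}h\geqslant b>h(x)$ for large $k$.

Now consider the following condition: there is a constant $C$ such that any
two points are joined by a path which never descends more than $C$ below the
lower of the two. It holds in $\tX$, with height $h$, if and only if it holds
in the Cayley graph, with height $w$. Indeed $h$ is Lipschitz, and an orbit
map $G\to\tX$ is a quasi-isometry under which $h$ pulls back to $w$ plus a
constant.

In $\tX$, the condition holds if all the $\tX_t$ are connected. Conversely it
implies that $\tX_t$ is connected, since two points can first be moved above
height $t+C$ within their components. In the graph, the condition holds if
$\{w\geqslant0\}$ is connected: translate the lower vertex to $1$. Conversely
it implies that $\{w\geqslant 0\}$ is connected, since one can first climb
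along $g,gs,gs^2,\dots$, where $s$ is a generator or the inverse of one, with
$w(s)>0$. $\Box$

\subsection{Proposition.}\label{pass}
\emph{If some $\tX_t$ is disconnected, there are a point $x$ and two distinct
components $U,V$ of $\tX_{h(x)}$ such that $x\in\overline U\cap\overline V$.}

\medskip
\emph{Proof.} Let $r>0$. The function $y\mapsto\sup_{B(y,r)}h-h(y)$ is
$G$-invariant and lower semicontinuous, and it is positive because $h$ has no
local maximum. It therefore exceeds some $\varepsilon>0$. So, for every $t$,
the open $r$-neighbourhoods of the components of $\tX_t$ cover
$\tX_{t-\varepsilon}$. Suppose that for every $t$ these neighbourhoods are
pairwise disjoint. Two points in different components of $\tX_t$ then remain
in different components of $\tX_{t-\varepsilon}$, of $\tX_{t-2\varepsilon}$,
and so on. This is absurd, since $h$ is bounded on a path joining them.

As $r$ is arbitrary, there are numbers $t_k$, distinct components $U_k,V_k$ of
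$\tX_{t_k}$, and points $x_k\in U_k$, $y_k\in V_k$ whose distance tends to
$0$. After translating by $G$ and extracting, we may assume that $x_k$ and
$y_k$ converge to a point $x$. In particular $\limsup t_k\leqslant h(x)$. By
\ref{local}(a), both $U_k$ and $V_k$ meet the finite set $P$ for large $k$.
Extracting again, we find $p,q\in P$ with $p\in U_k$ and $q\in V_k$ for all
$k$.

A path from $p$ to $q$ in $\tX_{h(x)}$, being compact, would lie in
$\tX_{t_k}$ for large $k$. Hence the components $U\ni p$ and $V\ni q$ of
$\tX_{h(x)}$ are distinct. By \ref{local}(b), their closures contain $x$.
$\Box$

\medskip
For the next step we slide a disc, as in Hartogs' continuity principle. The
statement is akin to the continuity of intersections of analytic sets, which
Napier and Ramachandran apply to levels of holomorphic functions in [NR].

\subsection{Proposition.}\label{leaf}
\emph{Let $U$ be a component of $\tX_c$, and $L$ a leaf contained in
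$h^{-1}(c)$. If $L$ meets $\overline U$, then $L\subset\overline U$.}

\medskip
\emph{Proof.} Around a point of the smooth locus $L^\circ$ there is a
coordinate polydisc in which $F-F(L)=z_1^m$, for some $m\geqslant 1$. In this
polydisc $\tX_c=\{\re z_1^m>0\}$ consists of $m$ connected sectors, each of
which has all of $\{z_1=0\}$ in its closure. Thus $\overline U\cap L^\circ$ is
open and closed in $L^\circ$.

Let $D$ be an irreducible component of $L$ containing a point
$y\in\overline U$. By (B), there is a holomorphic disc
$\varphi:\overline\D\to D$, contained in a chart of $\tX$, with $\varphi(0)=y$
and $\varphi(\partial\D)\subset L^\circ$. In this chart take small vectors
$v_k\to0$ with $y+v_k\in U$, and put $\varphi_k=\varphi+v_k$. The set
$\varphi_k^{-1}(U)$ is open in $\overline\D$ and contains $0$. The harmonic
function $h\circ\varphi_k-c$ is positive on this set and vanishes on its
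frontier in $\overline\D$, because $h=c$ on $\partial U$. By the maximum
principle, the set must meet $\partial\D$. Letting $k\to\infty$, we see that
$\varphi(\partial\D)$ meets $\overline U$.

So $\overline U$ meets the connected set $D\cap L^\circ$. By the first
paragraph it contains this set, and hence its closure $D$. Each irreducible
component of $L$ is therefore contained in $\overline U$ or disjoint from it.
Since $L$ is connected, the result follows. $\Box$

\medskip
It is well known that a compact leaf yields a fibration (see [DG, 4.1]). We
prove the case we need with the quotient of the Albanese torus used by Simpson
[S].

\subsection{Lemma.}\label{curve}
\emph{Suppose that $dF$ vanishes at every point of a leaf $L$. Then there are
a holomorphic map $f:X\to S$ with connected fibres onto a compact Riemann
surface and a holomorphic $1$-form $\eta$ on $S$, such that $\omega=f^*\eta$
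and $\pi(L)$ is a fibre of $f$.}

\medskip
\emph{Proof.} Write $\omega=a^*\alpha$, where $a:X\to\Alb X$ is the Albanese
map and $\alpha$ is an invariant form. Let $B$ be the largest complex subtorus
on which $\alpha$ restricts to zero. Then $\alpha$ descends to $A=\Alb X/B$.
Let $\psi:X\to A$ be the induced map.

The map $\psi$ is constant on each irreducible component $Y$ of the zero set
$Z$ of $\omega$. Indeed, the images of the maps
\[
Y^{2k}\to\Alb X,\qquad
(y_1,y_1',\dots,y_k,y_k')\mapsto\sum_i\bigl(a(y_i)-a(y_i')\bigr)
\]
form an increasing sequence of irreducible analytic sets. The sequence
stabilizes, and its limit is a subgroup, hence a subtorus $T$. For large $k$
the map $Y^{2k}\to T$ is onto, so it is a submersion at some smooth point. It
pulls $\alpha$ back to zero, so $T\subset B$. Thus $\psi(Z)$ is finite.

Let $X\xrightarrow{f}S\xrightarrow{\nu}A$ be the Stein factorization of
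$\psi$. Here $f$ is onto with connected fibres, $\nu$ is finite, and $S$ is
normal and irreducible. Moreover $\dim S\geqslant1$, since $\omega\neq0$. The
connected set $\pi(L)\subset Z$ lies in one fibre $E=f^{-1}(s)$. Composing
$\nu$ with a local primitive of $\alpha$, we obtain a holomorphic function $u$
near $s$ such that $u(s)=0$ and $d(u\circ f)=\omega$ near $E$. Paths in $E$
therefore lift to paths on which $F$ is constant, whence $\pi(L)=E$.

Near each point of $L$, the function $u\circ f\circ\pi=F-F(L)$ vanishes only
on $L$. So, in a neighbourhood of $E$, the function $u\circ f$ vanishes only
on $E$. As $f$ is proper and onto, $s$ is an isolated zero of $u$. This forces
$\dim S=1$. Being normal, $S$ is a Riemann surface, and we take
$\eta=\nu^*\alpha$. $\Box$

\medskip
We can now prove the two implications of \ref{main}.

\subsubsection{An exceptional class comes from a hyperbolic orbi-surface.}
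Let $w$ be exceptional. Take $x,U,V$ as given by \ref{dictionary} and
\ref{pass}, put $c=h(x)$, and let $L$ be the leaf through $x$. By \ref{leaf},
\[
L\subset\overline U\cap\overline V .
\]
Near a point of $h^{-1}(c)$ where $dF\neq0$, the set $\tX_c$ is a half-ball,
so such a point lies in the closure of only one component. Hence $dF$ vanishes
at every point of $L$, and \ref{curve} provides $f$, $S$ and $\eta$. Since
$\eta\neq0$, the genus of $S$ is at least $1$. If it is at least $2$, we are
done, with no marked point.

Suppose that the genus is $1$. We show that the fibre $\pi(L)=f^{-1}(s)$ is
multiple, by a familiar monodromy count (compare [Z, \S3]). The form $\eta$
has no zero, so its primitive $u$ vanishing at $s$ is a local coordinate.
Choose a disc $\Delta=\{|u|<\rho\}$ such that $\Delta^*=\Delta-\{s\}$ contains
no critical value of $f$. Let $N$ be the component of
$(f\circ\pi)^{-1}(\Delta)$ containing $L$. On $N$ we have
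$u\circ f\circ\pi=F-F(L)$. The complement $N^*$ of the zero set of this
function is connected. It is a covering space of $f^{-1}(\Delta^*)$, and $f$
is a proper submersion over $\Delta^*$, so $N^*\to\Delta^*$ is a locally
trivial bundle.

The part of this bundle over the half-disc $\{\re u>0\}$ is $N\cap\tX_c$,
which meets both $U$ and $V$. The fibre is therefore disconnected. By the
homotopy exact sequence, the image of $\pi_1(N^*)$ in $\pi_1(\Delta^*)=\Z$ is
a proper subgroup $d\Z$, with $d\geqslant0$. Let $m$ be the multiplicity of an
irreducible component of the divisor $f^*s$. A small disc transverse to this
component at a general point lifts to $N$, and its boundary becomes a loop in
$N^*$ which winds $m$ times around $s$. So $m\in d\Z$. It follows that
$d\geqslant2$ and that $d$ divides $f^*s$. Marking $s$ with the order $d$
gives an orbi-surface of Euler characteristic $1/d-1<0$, onto which $f$ is
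holomorphic. $\Box$

\subsubsection{The converse.}
This direction is classical. Let $\omega=f^*\eta\neq0$, with
$f:X\to S=\D/\Gamma$ as in \ref{main}, and let $\tilde f:\tX\to\D$ be an
equivariant lift. The homomorphism $G\to\Gamma$ is onto: every element of
$\Gamma$ is represented by a loop of unmarked regular values of $f$, and such
a loop lifts to a loop in $X$ because the fibres are connected. Since $f$ is
onto, so is $\tilde f$.

We have $h=v\circ\tilde f$, where $v$ is the real part of a primitive of the
pull-back of $\eta$ to $\D$. This pull-back has a zero $o$, lying over a zero
of $\eta$ if $g\geqslant2$ and over a marked point if $g=1$. In a suitable
coordinate at $o$ we thus have $v=c+\re z^m$ with $m\geqslant2$.

Suppose that $\{v>c\}$ is connected. Then two short rays from $o$, drawn in
different sectors of $\{\re z^m>0\}$, can be completed to a Jordan curve on
which $v\geqslant c$. Near $o$ there are points with $v<c$ on both sides of
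this curve, contrary to the minimum principle in its interior. So $\{v>c\}$ is
disconnected, and so is $\tX_c$, which maps onto it. By \ref{dictionary}, $w$
is exceptional. $\Box$

\section{Real level sets.}

Simpson's theorem on the levels of $h$, which is the input of the first
argument in [D], now comes out as a consequence. (Simpson also treats the
fibres of $F$, about which we make no claim.)

\subsection{Corollary [S].}
\emph{If $w\neq0$ does not come from a hyperbolic orbi-surface as in
\ref{main}, then every level $h^{-1}(t)\subset\tX$ is connected.}

\medskip
\emph{Proof.} Neither $w$ nor $-w$ is exceptional. By \ref{dictionary}, the
sets $\{h>t\}$ and $\{h<t\}$ are connected, and so are their closures
$H_+=\{h\geqslant t\}$ and $H_-=\{h\leqslant t\}$. We finish with the
classical unicoherence argument. If $H_+\cap H_-$ is the disjoint union of two
non-empty closed sets, choose a continuous function $\theta$ on $\tX$ equal to
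$0$ on one and to $1/2$ on the other. The map $\tX\to\R/\Z$ given by
$\pm\theta$ on $H_\pm$ lifts to a continuous real function $\lambda$. On
$H_\pm$ the function $\lambda\mp\theta$ takes integer values, so it is
constant. Then $\theta$ is constant on $H_+\cap H_-$, a contradiction. $\Box$

\subsubsection{Example.}\label{example}
The germ of $F$ at one point cannot show that a whole leaf is critical. Take a
surface on which $\omega$ has a non-degenerate zero, and blow up this point.
In one chart of the blow-up, a primitive is $F=z_1^2z_2$. At the points
$(0,z_2)$ with $z_2\neq0$, the set $\{\re F>0\}$ has two local components and
the germ of the leaf is critical. Yet the same leaf contains $\{z_2=0\}$,
whose general point is not critical. The two local components are joined near
the origin. This is why we work with components of $\tX_c$ itself, and follow
them across the singular points of the leaf in \ref{leaf}.

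\section{Bibliography.}
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[BNS] Bieri, R.; Neumann, W. D.; Strebel, R. A geometric invariant of discrete
groups. Invent. Math. 90 (1987), 451--477.

[D] Delzant, T. L'invariant de Bieri--Neumann--Strebel des groupes
fondamentaux des vari\'et\'es k\"ahl\'eriennes. Math. Ann. 348 (2010),
119--125. Preprint: arXiv:math/0603038 (2006).

[DG] Delzant, T.; Gromov, M. Cuts in K\"ahler groups. In \emph{Infinite
Groups: Geometric, Combinatorial and Dynamical Aspects}, Progress in
Mathematics 248, Birkh\"auser, 2005.

[GR] Grauert, H.; Remmert, R. \emph{Coherent Analytic Sheaves}. Grundlehren
der mathematischen Wissenschaften 265, Springer, 1984.

[L] Liu, Yuan. A Lefschetz alternative for real characters on smooth
quasi-projective varieties. arXiv:2611.11195 (2026).

[NR] Napier, T.; Ramachandran, M. A cup product lemma for continuous
plurisubharmonic functions. arXiv:1704.06496 (2017).

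[P] Py, P. \emph{Lectures on K\"ahler Groups}. Princeton University Press,
2025.

[R] Rogov, V. The Bieri--Neumann--Strebel sets of quasi-projective groups.
arXiv:2408.06250 (2024).

[S] Simpson, C. Lefschetz theorems for the integral leaves of a holomorphic
one-form. Compositio Math. 87 (1993), 99--113.

[Z] Zhou, C. Lefschetz theorem for holomorphic one-forms on weakly 1-complete
manifolds. arXiv:1911.09237 (2019).

\end{document}
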